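\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\topic}[1]{\bigbreak\noindent\textsc{#1}\par\nobreak\medskip}
\newcommand{\term}[1]{{\bfseries\itshape #1}}
\newcommand{\bz}{\mathbb Z}
\newcommand{\mubar}{\overline\mu}

\begin{document}

\title{Milnor degrees of $3$-manifolds from finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cochran and Melvin used quantum $SO(3)$-invariants to prove that the Milnor degree and the first Betti number of a $3$-manifold can be prescribed independently. An elementary proof is given here, in which the quantum topology is replaced by a comparison of the orders of two finite groups. The same comparison yields their computation of the Milnor degree of zero surgery on a link with vanishing linking numbers.
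\end{abstract}

\maketitle

\setcounter{section}{-1}
\parskip 4pt

\section{Introduction}

This paper gives a short proof of the realization theorem for the Milnor degree, due to Cochran and Melvin \cite[Theorem 3.5]{CM2}: \emph{every pair of integers $b\ge0$ and $d\ge1$ occurs as the first Betti number and the Milnor degree of some $3$-manifold.}

Throughout, $3$-manifolds are closed, connected and oriented, and framings are integers. A $\mubar$-invariant with $k+1$ indices is said to have degree $k$. The \term{Milnor degree of a link} $L$, written $\mu_L$, is the least degree in which $L$ has a nonzero $\mubar$-invariant, or $\infty$ if there is none. Thus $\mu_L\ge1$ always, and $\mu_L\ge2$ exactly when $L$ is \term{diagonal}, that is, when its pairwise linking numbers are zero. The \term{Milnor degree of a 3-manifold} $M$, written $\mu_M$, is the supremum of $\mu_L$ over the framed links $L\subset S^3$ on which surgery gives $M$.

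Each surgery description bounds $\mu_M$ from below, so the problem is to bound it from above. When $H_1M$ is torsion free, this is done in \cite[\S2]{CM2} by comparing the nilpotent quotients of $\pi_1M$ with those of a free group of rank $b$. That comparison gives no bound when $b\le1$, and the realization theorem is proved instead with quantum invariants. It rests on an inequality from \cite{CM1} between $\mu_M$ and the cyclotomic order of the $SO(3)$-invariant, obtained through the Kontsevich integral, and on a calculation of this order for surgeries on iterated Bing doubles. We know of no other proof in the literature.

Our observation is that the torsion causes no trouble once the law $x^p=1$ is imposed on $\pi_1M$, for a prime $p$. A framing divisible by $p$ then acts like the framing zero, and so even a rational homology sphere can be compared with a free group of large rank. If $p>d$, the law does not disturb the Milnor invariants of degree $d$, taken mod $p$. It also makes the nilpotent quotients finite, so that they can be told apart by their orders.

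The ingredients of this argument have been used before. The comparison is modeled on Lemma 2.7 of \cite{CM2}. Burnside quotients of $3$-manifold groups were used by D\k{a}bkowski and Przytycki \cite{DP} to obstruct moves on links, and by Gilmer \cite{G} to obstruct congruence of $3$-manifolds; Gilmer's treatment of the $3$-torus is essentially the case of the Borromean rings below. Miyazawa, Wada and Yasuhara \cite{MWY}, in their work on $p$-moves, test relators in such quotients with the mod $p$ Magnus expansion, as we do. See also \cite{NPQ} for the detection of Brunnian links by finite nilpotent groups. What appears to be new is the application to the Milnor degree.

Section 1 disposes of the case $d=1$. Section 2 recalls the two classical theorems, of Magnus and of Milnor, that underlie the definition of the $\mubar$-invariants, and describes the links to be surgered. Section 3 contains the upper bound and the realization theorem. It also recovers the theorem on zero surgeries \cite[Theorem 2.3]{CM2}. The appendix extends the latter from $S^3$ to all integral homology spheres, and plays no part in the realization theorem.

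\section{Manifolds of degree one}

In degree one we keep the examples of \cite{CM2}, which are detected by the torsion linking form.

\begin{proposition}\label{prop:one}
The connected sum $M$ of the lens space $L(5,2)$ with $b$ copies of $S^1\times S^2$ has Milnor degree one.
\end{proposition}

\begin{proof}
Otherwise $M$ is surgery on a diagonal link, with framings $n_i$ say. Then $\bigoplus\bz/n_i\bz\cong H_1M\cong\bz^b\oplus\bz_5$, so some $n_i$ is $\pm5$. The corresponding meridian generates the torsion subgroup and has self-linking $\pm1/5$. But the self-linking of a generator in $L(5,2)$ is $\pm2k^2/5$ with $k$ prime to $5$, and this is $\pm2/5$ modulo $1$.
\end{proof}

\section{Links of higher degree}

This section collects the classical material that will be needed. The lower central series of a group $G$ is indexed so that $G_1=G$ and $G_{k+1}=[G_k,G]$.

\topic{Milnor's link invariants}

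Let $F$ be the free group on $m_1,\dots,m_r$. The \term{Magnus expansion} is the homomorphism $e$, given by $e(m_i)=1+h_i$, from $F$ to the group of integer power series with constant term $1$ in noncommuting variables $h_1,\dots,h_r$. Magnus proved that $w\in F_k$ if and only if $e(w)-1$ has no terms of degree less than $k$ \cite[Chapter 5]{MKS}.

Now let $L\subset S^3$ be a link with meridians $m_1,\dots,m_r$ and group $G$, and fix $d\ge1$. Milnor \cite[Theorem 4]{M2} proved that
\begin{equation}\label{eq:milnor}
G/G_{d+1}\ \cong\ \langle\, m_1,\dots,m_r \mid F_{d+1},\ [m_1,w_1],\dots,[m_r,w_r]\,\rangle
\end{equation}
for words $w_i\in F$ representing the longitudes. If $k\le d$ and the invariants of degree less than $k$ vanish, then $\mubar(i_1\dots i_k\,i)$ is by definition the coefficient of $h_{i_1}\cdots h_{i_k}$ in $e(w_i)$. It depends only on the sublink named by its indices. By the theorem of Magnus,
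\begin{equation}\label{eq:degree}
\mu_L>d\quad\Longleftrightarrow\quad w_i\in F_{d+1}\ \text{ for all } i.
\end{equation}

\topic{Brunnian links}

The following links are a braid version of Milnor's examples in \cite{M1}, with $b$ split unknots added.

\begin{lemma}\label{lem:links}
For $d\ge2$ and $b\ge0$ there is a link of Milnor degree $d$, with $d+1+b$ components, that has an invariant of degree $d$ equal to $\pm1$.
\end{lemma}

\begin{proof}
Take the closure of the pure braid on $d+1+b$ strands in which strand $d+1$ winds around the first $d$ strands according to the commutator
$$
c\ =\ [\dots[[m_1,m_2],m_3],\dots,m_d],
$$
and all other strands are straight. Since $c$ becomes trivial when any one of its letters is set equal to $1$, erasing any of the first $d+1$ strands leaves a trivial braid. So every sublink with at most $d$ components is an unlink, and the invariants of degree less than $d$ vanish.

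Setting $m_j=1$ for $j>d$ turns $w_{d+1}$ into $c$, modulo $F_{d+1}$. The lowest order part of $e(c)-1$ is the ring commutator $[\dots[h_1,h_2],\dots,h_d]$, in which $h_1\cdots h_d$ has coefficient $1$. Hence $\mubar(1,\dots,d,d+1)=\pm1$, the sign depending on orientations.
\end{proof}

\section{Torsion and Burnside quotients}

In this section it is shown that a link has the same Milnor degree as its surgery whenever its framings share a large enough prime factor. The realization theorem follows at once.

\topic{Surgery modulo $p$}

\begin{theorem}\label{thm:surgery}
Let $M$ be surgery on a framed link $L\subset S^3$ of finite Milnor degree $d\ge2$. Suppose that some prime $p>d$ divides all the framings of $L$, but does not divide all of its $\mubar$-invariants of degree $d$. Then $\mu_M=d$.
\end{theorem}

If the framings are zero, then any sufficiently large prime will do. Since $\mu_L=\infty$ forces $\mu_M=\infty$, we obtain:

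\begin{corollary}\label{cor:zero}
Zero surgery on a diagonal link $L\subset S^3$ has Milnor degree $\mu_L$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:surgery}]
For any group $G$, consider the \term{Burnside quotient}
$$
B(G)\ =\ G/G^pG_{d+1},
$$
where $G^p$ is generated by the $p$th powers. Write $B(r)$ for this quotient of the free group of rank $r$. It is a finite group, being finitely generated, nilpotent and of exponent $p$. Its abelianization is $\bz_p^r$, while that of $B(\pi_1M)$ is $H_1(M;\bz_p)$.

Surgery with framings $n_i$ adds the relators $m_i^{n_i}w_i$ to \eqref{eq:milnor}, and these make the relators $[m_i,w_i]$ redundant. So \emph{any} description of $M$ as surgery on a link, with $t$ components say, gives
\begin{equation}\label{eq:burnside}
B(\pi_1M)\ \cong\ B(t)\,/\,\langle\!\langle\, m_1^{n_1}w_1,\dots,m_t^{n_t}w_t\,\rangle\!\rangle.
\end{equation}

First apply this to $L$, and let $r$ be its number of components. The linking matrix of $L$ is zero mod $p$, so $H_1(M;\bz_p)\cong\bz_p^r$, and the relators in \eqref{eq:burnside} are just the $w_i$. We claim that one of them is nontrivial in $B(r)$. Reduce the Magnus expansion modulo $p$ and modulo terms of degree greater than $d$. The resulting homomorphism kills $F_{d+1}$. It also kills $p$th powers, because $(1+h)^p\equiv1+h^p \pmod p$ and $p>d$. Hence it factors through $B(r)$. It does not kill every $w_i$, since by hypothesis some $e(w_i)$ has a coefficient in degree $d$ that is prime to $p$. This proves the claim, and so
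\begin{equation}\label{eq:order}
|B(\pi_1M)|\ <\ |B(r)|.
\end{equation}

Now suppose that $M$ is also surgery on a link of degree greater than $d$, and apply \eqref{eq:burnside} to that link. Its words $w_i$ are trivial in $B(t)$ by \eqref{eq:degree}, so the relators are just the $m_i^{n_i}$. Such a relator is vacuous if $p$ divides $n_i$, and otherwise it deletes the generator $m_i$. Therefore $B(\pi_1M)\cong B(s)$ for some $s$. Abelianizing gives $s=r$, contrary to \eqref{eq:order}.

Thus $\mu_M\le d$, and $L$ itself shows that $\mu_M\ge d$.
\end{proof}

\topic{Realization}

\begin{theorem}[Cochran--Melvin]\label{thm:realization}
Given integers $b\ge0$ and $d\ge1$, there is a $3$-manifold $M$ whose first Betti number is $b$ and for which $\mu_M=d$. The same holds for $d=\infty$.
\end{theorem}

\begin{proof}
For $d=1$ use Proposition \ref{prop:one}, and for $d=\infty$ use zero surgery on the $b$-component unlink. Otherwise choose a prime $p>d$, and frame the link of Lemma \ref{lem:links} with $p$ on the first $d+1$ components and $0$ on the remaining $b$. Surgery produces a manifold with first homology $\bz_p^{d+1}\oplus\bz^b$, whose Milnor degree is $d$ by Theorem \ref{thm:surgery}.
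\end{proof}

\begin{remark}
The quantum method allows any prime $p\ge5$, independently of $d$, in the framings of its examples \cite[Proposition 3.3]{CM2}. Theorem \ref{thm:realization} does not need this freedom, but it is available for our examples too, at the cost of a deep result from group theory.

The condition $p>d$ served only to show that some $w_i$ is nontrivial in $B(r)$. For the links of Lemma \ref{lem:links} it is enough that $c\ne1$ in $B(d)$. If this failed, then every finite group $Q$ of exponent $p$ would satisfy $Q_d=Q_{d+1}$, and hence $Q_d=1$. Every locally finite group of exponent $p$ would then be nilpotent. But for each prime $p\ge5$ there is a locally finite group of exponent $p$ that is not even solvable, by Razmyslov \cite{R} (see \cite{BMW} for $p=5$).
\end{remark}

\appendix

\section{Surgery in homology spheres}

Corollary \ref{cor:zero} is stated in \cite{CM2} for links in an arbitrary integral homology sphere $\Sigma$. We check here that it holds in that generality, as does Theorem \ref{thm:surgery}.

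The presentation \eqref{eq:milnor} remains valid in $\Sigma$, as a consequence of Stallings' theorem \cite{St}, and the $\mubar$-invariants are defined from it in the same way (see \cite[Appendix A]{HO}). So the proof of the upper bound $\mu_M\le\mu_L$ is unchanged. The lower bound is no longer a tautology, and is supplied by the lemma below. This is known from \cite[Appendix A]{CM2}, where it is derived from work of Habegger and Orr \cite{HO}. We follow the same plan, but argue directly.

\begin{lemma*}
Let $d\ge1$. If $M$ is surgery on a link $L\subset\Sigma$ with $\mu_L>d$, then $M$ is surgery on a link in $S^3$ of degree greater than $d$.
\end{lemma*}

\begin{proof}
Set $N=F/F_{d+1}$. Observe first that a link with group $G$ has degree greater than $d$ if and only if there is a homomorphism $\phi\colon G\to N$ that kills the longitudes and is an isomorphism on $H_1$. Indeed, if the degree exceeds $d$, then \eqref{eq:milnor} and \eqref{eq:degree} provide such a map, with $\phi(m_i)=m_i$. Conversely, given $\phi$, the composition $N\to G/G_{d+1}\to N$ is onto on $H_1$. It is therefore onto, and so bijective, on each of the finitely generated abelian groups $N_k/N_{k+1}$. Thus it is an automorphism. It kills the $w_i$, so these lie in $F_{d+1}$.

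Any integral homology sphere can be turned into $S^3$ by a sequence of $\pm1$-surgeries on knots \cite[Lecture 12]{Sa}. By induction, it suffices to find the required link in the homology sphere $\Sigma'$ obtained by $\pm1$-surgery on one knot $K\subset\Sigma$.

Take $\phi$ as above for $L$, with $\phi(m_i)=m_i$. Choose a Seifert surface $S$ for $K$, viewed as a disk with thin bands, and isotope it off $L$. By passing a band through $L$ we can multiply the class of its core by any $m_i^{\pm1}$. Since the $m_i$ generate $N$, an isotopy of $S$ in $\Sigma$ therefore arranges that $\phi$ kills $\pi_1S$. Then $\phi$ is induced by a map $\Sigma-L\to K(N,1)$ that sends a neighborhood of $S$ to the base point.

Restrict this map to the exterior $X$ of $L\cup K$. On a thin bicollar $(S\cap X)\times[0,1]$, redefine it to be the projection to $[0,1]/\{0,1\}=S^1$. This gives a map $X\to K(N,1)\vee S^1$, and so a homomorphism
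$$
\psi\colon\ \pi_1X\ \to\ N*\bz\ \to\ E/E_{d+1},\qquad\text{where } E=F*\bz.
$$
It carries the meridians of $L\cup K$ to a basis of $H_1E$, so it is an isomorphism on $H_1$. It kills the longitudes of $L$, which miss the bicollar, and the longitude of $K$, which lies in one level of the bicollar.

Now $X$ is also the exterior of the link $L'\subset\Sigma'$ made up of $L$ and the core of the surgery on $K$. The longitudes of $L\cup K$ are null-homologous in $X$, so they are also the longitudes of $L'$. Hence $\psi$ shows that $\mu_{L'}>d$. Finally, $M$ is obtained by filling $X$ along the framing curves of $L$ and the meridian of $K$. Each of these curves meets the corresponding meridian of $L'$ once, so $M$ is an integral surgery on $L'$.
\end{proof}

\end{document}
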